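\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\ck{\mathcal{K}}
\newcommand\cc{\mathcal{C}}
\newcommand\monst{\mathfrak{C}}
\newcommand\Lin{\mathbf{Lin}}
\newcommand\Set{\mathbf{Set}}
\newcommand\No{\mathbf{No}}
\newcommand\cf{\operatorname{cf}}
\newcommand\inc{\mathrm{in}}
\newcommand\sm{\smallsetminus}


\begin{document}
\title[Categoricity on a closed unbounded class]{Categoricity on a closed unbounded class in accessible categories with directed colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ck$ be an accessible category with directed colimits whose morphisms are monomorphisms. We show, in ZFC, that if $\ck$ is categorical in arbitrarily large sizes, then it is categorical in a closed unbounded class of sizes. Moreover, $\ck$ then has a distinguished object in every sufficiently large size, and these objects are homogeneous and have the amalgamation property. We assume neither amalgamation nor tameness, and we use no metric and no underlying set functor. In particular, the results apply to all $\kappa$-concrete AECs in the sense of Lieberman and Rosick\'y.
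\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the project of carrying classification theory over from classes of structures to abstract categories. The test problem for that project is Shelah's eventual categoricity conjecture. Every object of an accessible category has an internal \emph{size}, defined by presentability, and the category is \emph{$\lambda$-categorical} if it has exactly one object of size $\lambda$ up to isomorphism. The conjecture predicts that categoricity in arbitrarily large sizes implies categoricity in all sufficiently large sizes. Whether this holds for accessible categories with directed colimits is asked in \cite{V}, following \cite{BR}.

The work of Lieberman and Rosick\'y \cite{LR1}, \cite{LR2} places the question in a hierarchy of increasingly general frameworks, in each of which all morphisms are monomorphisms:
\begin{enumerate}
\item abstract elementary classes (AECs), where size is cardinality;
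\item metric AECs, where size is density character;
\item $\kappa$-concrete AECs, in which only the $\kappa$-directed colimits need be unions;
\item accessible categories with directed colimits.
\end{enumerate}
At level (1), the conjecture was proved by Shelah and Vasey from a proper class of strongly compact cardinals \cite{SV}, and a proof in ZFC appears in the recent preprint \cite{O}. At level (2), categoricity transfers for compact and homogeneous classes are proved in \cite{BY}, \cite{HH} and \cite{SU}. At level (3), it is shown in \cite{LR2} that, given amalgamation and joint embedding, categoricity yields stability and saturated objects in many smaller sizes. Esp\'indola \cite{E} has announced the conjecture for accessible categories with directed colimits under the singular cardinal hypothesis. We make no use of that announcement. The upper levels do not reduce to the first by a change of underlying sets: Hilbert spaces with isometries admit no faithful functor to $\Set$ preserving directed colimits \cite{LRV}.

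We work at level (4), with no additional hypothesis on the category or on the universe of sets.

\begin{theo}\label{main}
Let $\ck$ be an accessible category with directed colimits whose morphisms are monomorphisms, and suppose that $\ck$ is categorical in a proper class of cardinals.
\begin{enumerate}
\item $\ck$ is categorical in a closed unbounded class of cardinals. It is also categorical in every sufficiently large limit of regular categoricity cardinals.
\item There are a cardinal $\mu$ and objects $S_\kappa$ of size $\kappa$, for all $\kappa\geq\mu$, such that the automorphism group of $S_\nu$ acts transitively on the nonempty set $\ck(S_\kappa,S_\nu)$ whenever $\kappa<\nu$. The full subcategory on these objects has the amalgamation property.
\end{enumerate}
\end{theo}

Thus the categoricity spectrum is either bounded or contains a closed unbounded class, which is the conjectured dichotomy up to a nonstationary class of exceptions. We do not prove the full conjecture. By Theorem~\ref{main}, what remains of it is categoricity in the large successor cardinals. For AECs the theorem follows from the results announced in \cite{O} together with the arguments below, and its interest lies in the nonconcrete case.

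The difficulty in that case is that nothing is finitely supported. In an AEC, an element of an Ehrenfeucht-Mostowski model depends on finitely many indices. Here a small subobject may depend on infinitely many, and we do not know that independence survives the colimit of a countable chain. Two constructions allow us to do without this. In Section~\ref{symm} we build an EM-functor whose values do not depend on the ordering of the index set, up to isomorphisms that preserve supports. In Section~\ref{amalg} we carry a long indiscernible sequence through a transfinite construction, and discard at each step the few terms that have ceased to be generic.

Much of the surrounding method is borrowed. Section~\ref{prelim} rests on Morley's technique \cite{Mo}. Section~\ref{types} shows that morphisms between large objects are elementary. For AECs this goes back to Chapter~IV of \cite{S2}, where there is a gap \cite{BV}, and it is the ``reversal theorem'' of \cite{O}. Working at closure cardinals of countable cofinality also comes from \cite{S2}, and a bound on the parameters needed to distinguish types, like our Lemma~\ref{test}, is used in \cite{O}. The induction on cardinals in Section~\ref{extend} is Shelah's method of excellence \cite{S1}, \cite{SV}. Its base case adapts Moore's proof that simplicial groups are Kan complexes \cite[17.1]{Ma}. That excellence can follow from symmetry was discovered, for quasiminimal classes, in \cite{BHHKK}. Our proofs use only basic facts about accessible categories and the partition calculus.

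\section{Sizes and Blueprints}\label{prelim}

We refer to \cite{AR} for accessible categories.

\begin{assume}
Throughout, $\ck$ is a $\theta$-accessible category with directed colimits whose morphisms are monomorphisms, and the class $\cc$ of cardinals in which $\ck$ is categorical is proper. The letters $\chi,\xi,\kappa,\lambda,\nu$ denote cardinals $\geq\theta$.
\end{assume}

By \cite[4.1]{BR}, $\ck$ is $\theta'$-accessible for every regular $\theta'\geq\theta$, so we are free to enlarge $\theta$. An object has \emph{size at most $\chi$} if it is $\chi^+$-presentable. Since split epimorphisms in $\ck$ are invertible, this holds exactly when the object is a directed colimit of at most $\chi$ objects that are $\theta$-presentable. By \cite[4.2]{BR}, the least such $\chi$ is the internal size of the object whenever it exceeds $\theta$.

We write $A\leq N$ for subobjects. The colimit of a directed family of subobjects is a subobject, and any $\chi$ subobjects of size at most $\chi$ lie in a single subobject of size at most $\chi$.

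A \emph{tuple} in $N$ is a family $a=(a_i:A_i\to N)$ of morphisms. It is a \emph{$\chi$-tuple} if it has at most $\chi$ members and their domains have size at most $\chi$. We write $ab$ for concatenation and $fa$ for $(fa_i)$. A \emph{point} of $N$ is a morphism into $N$ with $\theta$-presentable domain. When counting tuples or points, we take their domains from a fixed skeleton.

Fix a cardinal $w(\chi)=w(\chi)^\chi$ bounding the number of morphisms between objects of size at most $\chi$ in the skeleton. An object with at most $\chi$ points has size at most $\chi$. Conversely, if $\nu=\nu^\chi\geq w(\chi)$, then an object of size at most $\nu$ is a $\chi^+$-directed colimit of at most $\nu$ objects of size at most $\chi$, so it contains at most $\nu$ many $\chi$-tuples.

\begin{rem}
A subobject may be larger than the object containing it. For example, take two copies of the category of sets and injections, and let the morphisms from $X$ in the first copy to $Y$ in the second be the injections $X\to Y^\omega$. So exact sizes must be checked before categoricity is applied.
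\end{rem}

Let $\Lin$ be the category of linear orders and embeddings. Products of orders are lexicographic.

\begin{defi}
A \emph{blueprint} is a functor $\Phi:\Lin\to\ck$ preserving directed colimits. It has \emph{size at most $\chi$} if its values on finite orders do. It is \emph{nontrivial} if the two embeddings $1\to2$ induce different morphisms. An \emph{order blueprint} is a functor $\Theta:\Lin\to\Lin$ preserving directed colimits. An \emph{order extension} is an order blueprint with natural inclusions $X\subseteq\Theta X$.
\end{defi}

Blueprints and their natural transformations are determined by their restrictions to finite orders. Directed colimits of blueprints are computed pointwise. If $\Phi$ is nontrivial and there is a natural transformation $\Phi\to\Psi$, then $\Psi$ is nontrivial. A subset $J\subseteq I$ \emph{supports} a tuple in $\Phi(I)$ if the tuple factors through $\Phi(J)$. Every $\chi$-tuple has a support of cardinality at most $\chi$.

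\begin{lemma}\label{size}
If $\Phi$ is nontrivial of size at most $\chi$ and $|I|>\chi$, then $\Phi(I)$ has size $|I|$.
\end{lemma}
\begin{proof}
The size is at most $|I|$. If it were smaller, the identity of $\Phi(I)$ would be supported by some $J\subsetneq I$, and $\Phi(J)\to\Phi(I)$ would be invertible. Split an element of $I\sm J$ into two. The two resulting embeddings of $I$ agree on $J$, so $\Phi$ identifies them. This contradicts nontriviality.
\end{proof}

\begin{lemma}[Extraction]\label{extract}
For each $\chi$ there is a cardinal $h(\chi)>\chi$ with the following property. Let $Z$ be well ordered, with $|Z|\geq h(\chi)$. For each finite $u\subseteq Z$, let $a_u$ be a $\chi$-tuple in $N$ whose domains depend only on $|u|$. Then there are a blueprint $\Psi$ of size at most $\chi$ and tuples $a_n$ in $\Psi(n)$ such that, for each $n$, there are an $n$-element set $u\subseteq Z$ and a morphism $\Psi(u)\to N$ carrying the copy of $a_{|v|}$ in $\Psi(v)$ to $a_v$ for every $v\subseteq u$.

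Suppose moreover that $N=\Phi(I)$, where $Z\subseteq I$ and $\Phi$ has size at most $\chi$. Then we may take $\Psi=\Phi\Xi$ for an order extension $\Xi$, with the morphisms $\Psi(u)\to N$ induced by embeddings $\Xi u\to I$ fixing $u$.
\end{lemma}
\begin{proof}
Choose $D_u\leq N$ of size at most $\chi$ containing $a_u$ and all $D_v$ with $v\subsetneq u$, and represent each $D_u$ in the skeleton. Colour $u$ by the object $D_u$, the tuple $a_u$ in it, and the morphisms $D_v\to D_u$, indexed by the position of $v$ in $u$. There are at most $w(\chi)$ colours.

Put $h(\chi)=\beth_{w(\chi)^+}$. Morley's consequence of the Erd\H os--Rado theorem \cite{Mo} gives colours $c_0,c_1,\dots$ such that, for every $n$, some $n$-element set has all its $m$-element subsets of colour $c_m$, for all $m\leq n$. These colours define a functor on finite orders, and hence $\Psi$.

For the last assertion, take $D_u=\Phi(I_u)$, where $u\subseteq I_u\subseteq I$, $|I_u|\leq\chi$, and $I_u$ increases with $u$. Record in the colour the orders $I_v$, their inclusions, and the position of $u$.
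\end{proof}

Since the morphisms $\Psi(u)\to N$ are monomorphisms, equations and inequations that hold uniformly among the $a_v$ are inherited by $\Psi$. We use this in two ways. If $g:\Phi(Z)\to N$ is given and $a_u$ includes the restriction of $g$ to $\Phi(u)$, we obtain a natural transformation $\Phi\to\Psi$. If the $a_{\{z\}}$ are distinct points, then $\Psi$ is nontrivial. In particular, nontrivial blueprints exist, as was shown in \cite{LR1} and \cite[\S5]{LR2}.

\section{Types}\label{types}

In this section $E$ is any nontrivial blueprint. We enlarge $\theta$ so that $E$ has size at most $\theta$.

Let $\No$ be the ordered class of surreal numbers. We use only that, for set-sized orders $J\subseteq I$, every embedding $J\to\No$ extends to $I$. Let $\monst$ be the formal union of the objects $E(I)$ for subsets $I\subseteq\No$. Thus a morphism into $\monst$ is a morphism into some $E(I)$, considered up to enlargement of $I$. We write $\inc_I$ for the inclusion $E(I)\to\monst$. Two tuples in $\monst$ are \emph{similar} if an order isomorphism between supports carries one to the other. There are at most $w(\chi)$ similarity classes of $\chi$-tuples.

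\begin{lemma}\label{exact}
Let $\lambda>w(\theta)$, and let $N\leq\monst$ have more than $2^\lambda$ points. There are $\lambda$ points of $N$ such that every subobject of $\monst$ containing them has size at least $\lambda$.
\end{lemma}
\begin{proof}
Enumerate a support of each point by $\theta$. The relation $(2^\lambda)^+\to(\lambda^+)^2_\lambda$ gives distinct points $x_\alpha$, for $\alpha<\lambda$, with enumerated supports $(j_{\alpha,\gamma})_{\gamma<\theta}$, having two properties. The maps $j_{\alpha,\gamma}\mapsto j_{\beta,\gamma}$ are similarities from $x_\alpha$ to $x_\beta$. The order relations between the $\alpha$-th and $\beta$-th enumerations are the same for all $\alpha<\beta$. In particular, each sequence $(j_{\alpha,\gamma})_{\alpha<\lambda}$ is monotone.

Suppose that a set $J$ with $|J|<\lambda$ supports every $x_\alpha$. For fixed $j\in J$ and $\gamma$, the comparison of $j$ with $j_{\alpha,\gamma}$ changes at most twice as $\alpha$ grows. So for some $\alpha$ the similarity from $x_\alpha$ to $x_{\alpha+1}$ extends by the identity on $J$. Then $x_\alpha=x_{\alpha+1}$, a contradiction.
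\end{proof}

\begin{defi}
For tuples $a,b$ in $\monst$ with the same domains, write $a\preceq b$ if for every support $I$ of $a$ there is $f:E(I)\to\monst$ with $fa=b$.
\end{defi}

This is a preorder in which similar tuples are equivalent. Call an order \emph{$\rho$-saturated} if some element lies strictly between any two subsets $A<B$ of cardinality less than $\rho$, possibly empty.

\begin{lemma}\label{rho}
For each $\chi$ there is a regular $\rho(\chi)>\chi$ such that $a\preceq fa$ whenever $I$ is $\rho(\chi)$-saturated, $a$ is a $\chi$-tuple in $E(I)$, and $f:E(I)\to\monst$.
\end{lemma}
\begin{proof}
Consider triples $(a,J,b)$ where $a\not\preceq b$ are $\chi$-tuples and $J$ is a support of $a$ of cardinality at most $\chi$. Up to separate similarities of $(a,J)$ and of $b$, they form a set. For each, choose $I_0\supseteq J$ witnessing $a\not\preceq b$, and let $\rho(\chi)$ exceed all $|I_0|$. A $\rho(\chi)$-saturated $I\supseteq J$ contains a copy of $I_0$ over $J$, so no morphism defined on $E(I)$ carries $a$ to $b$.
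\end{proof}

Call an object \emph{$\chi$-rich} if it is isomorphic to $E(I)$ for a $\rho(\chi)$-saturated $I$. By Lemma~\ref{rho}, a $\chi$-tuple in a $\chi$-rich object has a well-defined \emph{class}, namely the $\preceq$-equivalence class of its image under any such isomorphism. Morphisms between $\chi$-rich objects can only raise classes, and every class occurs in every $\chi$-rich object.

\begin{theo}\label{reverse}
The relation $\preceq$ is symmetric.
\end{theo}
\begin{proof}
Fix $\chi$ and put $\rho=\rho(\chi)$. In this proof, ``tuple'' and ``rich'' refer to $\chi$. It suffices to find a rich object in which every tuple has maximal class.

Choose $\lambda\in\cc$ above $2^\rho+w(\chi)$, then $\nu=\nu^\chi>2^\lambda$, and then $\Lambda\in\cc$ with $\Lambda\geq h(\nu)$. Let $\eta$ be a $\rho$-saturated order of cardinality at most $2^\rho$. If $Y$ is a well-order with a last element, then $Y\times\eta$ is $\rho$-saturated. Hence the objects of sizes $\lambda$ and $\Lambda$ are rich. For every nontrivial blueprint $\Phi$ of size at most $\nu$, Lemma~\ref{size} gives
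$$\Phi(\Lambda)\cong E((\Lambda+1)\times\eta).$$
The \emph{$\Phi$-class} of a tuple in $\Phi(\emptyset)$ is its class in $\Phi(\Lambda)$. Natural transformations can only raise it. All blueprints below are nontrivial of size at most $\nu$.

Suppose that the $\Phi$-class of $a$ is not maximal. Choose $f:\Phi(\Lambda)\to\monst$ such that $fa$ has a strictly higher class, and a $\rho$-saturated support $J$ of $fa$ with $|J|\leq\nu$. Extract from $f$, adding $\inc_J$ to the tuple indexed by $\emptyset$. We obtain $\Phi\to\Psi$ and a morphism $E(J)\to\Psi(\emptyset)$ carrying $fa$ to the image of $a$. So the $\Psi$-class of $a$ is strictly higher than its $\Phi$-class.

There are at most $\nu$ classes, and at most $\nu$ tuples in $\Phi(\emptyset)$. Repeating this step fewer than $\nu^+$ times, with colimits at limit stages, we reach $\Phi\to\Phi'$ such that every tuple of $\Phi(\emptyset)$ has maximal $\Phi'$-class. Identify $\Phi'(\Lambda)$ with $E((\Lambda+1)\times\eta)$, and choose a subobject $D=E(Y\times\eta)$ containing $\Phi'(\emptyset)$, with $\Lambda\in Y$ and $|Y|=\nu$. Every tuple of $\Phi(\emptyset)$ has maximal class in $D$. One more extraction gives $\Phi'\to\Phi''$ with $\Phi'(\emptyset)\leq D\leq\Phi''(\emptyset)$.

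Starting from $E$, iterate the passage from $\Phi$ to $\Phi''$ along $\lambda^+$. Let $\Phi_\infty$ be the colimit, and put $N=\Phi_\infty(\emptyset)$. Then:
\begin{itemize}
\item[$(*)$] Every $A\leq N$ of size at most $\lambda$ lies in a rich $A'\leq N$ of size at most $\lambda$ in which all tuples of $A$ have maximal class.
\end{itemize}
Indeed, $A\leq\Phi(\emptyset)\leq E(Y\times\eta)$ at some stage. Take $A'=E(Y'\times\eta)$ for a suitable $Y'\subseteq Y$ with $\Lambda\in Y'$ and $|Y'|\leq\lambda$.

The object $N$ has more than $2^\lambda$ points, and it embeds in $\monst$ through $\Phi_\infty(\Lambda)$. Let $A_0\leq N$, of size at most $\lambda$, contain the points given by Lemma~\ref{exact}. Form a continuous chain $(A_i)_{i<\chi^+}$ with $A_{i+1}=A_i'$. Its colimit $A$ has size exactly $\lambda$, so it is rich. Any tuple in $A$ lies in some $A_i$, so it has maximal class in $A_{i+1}$ and hence in $A$.
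\end{proof}

We now write $a\equiv b$ for $a\preceq b$, and say that $a$ and $b$ \emph{have the same type}. This relation passes to subtuples and is preserved by precomposition. Tuples of the same type satisfy the same equations $a_ir=a_js$. By Lemma~\ref{rho}, we have the \emph{extension property}: if $a\equiv b$ and $c$ is any tuple, then $ac\equiv bd$ for some $d$.

\begin{coro}\label{large}
For each $\chi$ there is a cardinal $\ell(\chi)$ such that the following hold for every object $N$ of size at least $\ell(\chi)$ and every $\chi$-tuple $a$ in $N$.
\begin{enumerate}
\item The tuple $a$ lies in a $\chi$-rich subobject of $N$ whose size is strictly between $\chi$ and $\ell(\chi)$.
\item $fa\equiv ga$ for all $f,g:N\to\monst$.
\item If $N\leq\monst$ and $b$ is a $\chi$-tuple in $\monst$, then $ab\equiv ab'$ for some $b'$ in $N$.
\end{enumerate}
\end{coro}
\begin{proof}
(1) Take $\lambda$ as in the preceding proof, and put $\xi=(2^\lambda)^+$ and $\ell(\chi)=h(\xi)^+$. Let $H\leq N$, of size at most $\xi$, contain $a$ and $\xi$ points. There are $h(\xi)$ distinct points of $N$ with a common domain. Extraction therefore gives a nontrivial $\Psi$ with $H\leq\Psi(\emptyset)$. For large $\Lambda\in\cc$ we have $\Psi(\Lambda)\cong E(\Lambda)$, so $H$ embeds in $\monst$. By Lemma~\ref{exact}, $a$ lies in a subobject of $H$ of size exactly $\lambda$, and this subobject is rich.

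(2) Both $fa$ and $ga$ lie above the class of $a$ in a rich subobject. Apply Theorem~\ref{reverse}.

(3) Write $a=fa_0$, where $f:E(I)\to N$ and $I$ is $\rho(\chi)$-saturated. Then $a_0\equiv a$, so $a_0b_0\equiv ab$ for some $b_0$. Move a support of $b_0$ into $I$ over a support of $a_0$, and apply $f$.
\end{proof}

\begin{lemma}\label{auto}
Let $a\equiv b$ be supported by $J$, where $|J|\geq\theta$. There are $J'\supseteq J$ with $|J'|=|J|$ and an automorphism $\sigma$ of $E(J')$ such that $\sigma a=b$ and $\sigma\,\inc_J\equiv\inc_J$.
\end{lemma}
\begin{proof}
Put $J_0=J$, and choose $f_0:E(J_0)\to\monst$ with $(a,\inc_{J_0})\equiv(b,f_0)$. Given $f_k\equiv\inc_{J_k}$, let $J_{k+1}\supseteq J_k$ be a support of $f_k$ of cardinality $|J|$. Choose $f_{k+1}$ with $(f_k,\inc_{J_{k+1}})\equiv(\inc_{J_k},f_{k+1})$. Then $f_{k+1}f_k=\inc_{J_k}$, so $f_{k+2}$ extends $f_k$. The even and the odd terms define mutually inverse endomorphisms of $E(\bigcup_kJ_k)$.
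\end{proof}

The next lemma says that there is no order property. It is the only form of stability that we need.

\begin{lemma}\label{slide}
\begin{enumerate}
\item Let $\Sigma$ be an order blueprint, and let $a,b$ be tuples in $E(\Sigma1)$. For $l$ in an order $\Delta$, let $a_l,b_l$ be the corresponding copies in $E(\Sigma\Delta)$. Then $a_lb_m\equiv a_mb_l$ for $l\neq m$.
\item Let $P$ and $Q$ be consecutive intervals of an order $Y$. Let $a$ be supported by $Y\sm Q$ and $b$ by $Y\sm P$. Then exchanging $P$ and $Q$ does not change the type of $ab$.
\end{enumerate}
Both statements also hold for $E\Theta$ in place of $E$, where $\Theta$ is any order blueprint.
\end{lemma}
\begin{proof}
(1) Let $a,b$ be $\chi$-tuples, and let $\nu=w(\chi)$. We first show that, for any $\nu$-tuple $c$, the tuples $cx$ have at most $\nu$ types as $x$ ranges over the $\chi$-tuples. Let $W\subseteq\No$ be well ordered of cardinality $\ell(\nu)$. By Corollary~\ref{large}(3) and the extension property, we may assume that $c$ and all the $x$ lie in $E(W)$. A support $J\subseteq W$ of $c$ with $|J|\leq\nu$ has at most $\nu$ cuts. So there are at most $\nu^\chi=\nu$ tuples $x$ up to similarities fixing $J$.

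Let $\sigma$ be least with $2^\sigma>\nu$. Let $\Delta$ be the tree $2^{\leq\sigma}$, ordered so that each node lies between its left and right subtrees. The subset $D=2^{<\sigma}$ has cardinality at most $\nu$ and separates any two branches. If (1) failed, the tuples $b_m$ for branches $m$ would have pairwise different types over $(a_d)_{d\in D}$. This contradicts the count.

(2) Apply (1), with $\Sigma\Delta$ obtained from $Y$ by replacing $P+Q$ with $\Delta\times(P+Q)$. For the last assertion, use $\Theta\Sigma$ in place of $\Sigma$.
\end{proof}

\section{A Symmetric Blueprint}\label{symm}

An \emph{adjacent pair} is an order $X$ with distinguished elements $p<q$ that have nothing between them. Morphisms of adjacent pairs are embeddings preserving $p$ and $q$. Let $X^*$ be the adjacent pair obtained by exchanging $p$ and $q$. The orders $X\sm p$ and $X\sm q$, which lie in both $X$ and $X^*$, are called the \emph{faces}.

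\begin{defi}
A blueprint $\Phi$ is \emph{symmetric} if there are isomorphisms $\Phi(X^*)\to\Phi(X)$, natural in the adjacent pair $X$, that are the identity on $\Phi(X\sm p)$ and on $\Phi(X\sm q)$.
\end{defi}

We impose no braid relations, so a symmetric blueprint need not factor through the category of sets and injections.

\begin{theo}\label{symmetric}
There is a nontrivial symmetric blueprint.
\end{theo}
\begin{proof}
Let $\Phi_0=E$ be as in Section~\ref{types}. We construct order extensions $\Theta_k$ and put $\Phi_{k+1}=\Phi_k\Theta_k$, writing $\iota:\Phi_k\to\Phi_{k+1}$ for the natural inclusion. Each $\Phi_k(Y)$ is a value of $E$, so its tuples have types, and embeddings of orders preserve them. We also construct natural morphisms
$$s_k:\Phi_k(X^*)\to\Phi_{k+1}(X)$$
with the following properties:
\begin{enumerate}
\item[(a)] $s_k$ agrees with $\iota$ on both faces.
\item[(b)] If $k>0$, the composite $s_ks_{k-1}:\Phi_{k-1}(X)\to\Phi_k(X^*)\to\Phi_{k+1}(X)$ is $\iota\iota$.
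\item[(c)] Let $a$ and $b$ be the inclusions of $\Phi_{k+1}(X\sm q)$ and $\Phi_{k+1}(X\sm p)$. Then $(a,b,s_k)$ in $\Phi_{k+1}(X)$ has the same type as $(a,b,\iota)$ in $\Phi_{k+1}(X^*)$.
\end{enumerate}
Given (a) and (b), the even and the odd $s_k$ induce mutually inverse morphisms on the colimit of the $\Phi_k$, which is therefore symmetric. Condition (c) allows the construction to continue. Fix $k$, and write $\Phi=\Phi_k$.

\smallskip
\emph{Step 1: obtaining {\rm(a)} and {\rm(b)}.} Let $\Phi$ have size at most $\chi$, let $Z$ be the ordinal $h(\chi)$, and let $I\supseteq Z$ have cardinality $\ell(h(\chi))$. For $\alpha<\beta$ in $Z$, let $X_{\alpha\beta}$ be the adjacent pair obtained from $Z$ by deleting everything strictly between $\alpha$ and $\beta$.

There is a morphism $g_{\alpha\beta}:\Phi(X_{\alpha\beta}^*)\to\Phi(I)$ that is the inclusion on both faces and, if $k>0$, satisfies $g_{\alpha\beta}s_{k-1}=\iota$. Indeed, the required equality of types is Lemma~\ref{slide}(2) if $k=0$, and is (c) for $k-1$ otherwise. The extension property then gives a morphism into $\monst$, and Corollary~\ref{large}(3) moves it into $\Phi(I)$ over $\Phi(Z)$.

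For finite $u\subseteq Z$, let $a_u$ list the restrictions to $u$ of the $g_{\alpha\beta}$, for $\alpha,\beta$ adjacent in $u$. Extraction gives an order extension $\Xi$ and natural morphisms
$$s_X:\Phi(X^*)\to\Phi(\Xi X)$$
satisfying (a) and (b).

\smallskip
\emph{Step 2: giving each pair its own copy of the new indices.} Put $GX=\Xi X\sm X$. If $z$ is a new element placed in a cut $C$ of $X$, then no element of $GX$ equals $z$ in $\Xi(X\cup\{z\})$. Otherwise, by naturality, it would equal both of two new elements placed in $C$. So the elements of $GX$ in the cut $C$ split into the set $G_C^-$ of those below $z$ and the set $G_C^+$ of those above it. By naturality:
\begin{itemize}
\item[$(**)$] If $X\subseteq Y$, then in $\Xi Y$ all elements of $Y$ in the cut $C$ lie between $G_C^-$ and $G_C^+$.
\end{itemize}

For an order $\Gamma$ of \emph{labels}, let $X[\Gamma]$ be obtained from $X$ by inserting
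$$(\Gamma^{\mathrm{op}}\times G_C^-)+(\Gamma\times G_C^+)$$
in each cut $C$. By $(**)$, this is functorial in $X$ as well as in $\Gamma$, and it preserves directed colimits. Each label gives a copy of $\Xi X$ over $X$. Let $\Gamma X$ be the set of increasing pairs from $X$, ordered lexicographically, and put
$$\Theta X=\Theta_kX=X[\Gamma X].$$
Define $s_k$ to be $s_X$ followed by the inclusion of the copy labelled $(p,q)$. Conditions (a) and (b) still hold.

\smallskip
\emph{Step 3: the position of the faces.} Fix an adjacent pair $X=L+p+q+R$. For $g\in\Theta(L+z+R)$ and any element $x$ placed between $L$ and $R$, write $g(x)$ for the image of $g$ under $z\mapsto x$. Call $g$ \emph{near} if $l<g(z)<r$ in $\Theta(L+l+z+r+R)$, and \emph{far} otherwise.

If $g,g'$ are near and $x<y$, then $g(x)<g'(y)$, as one sees by inserting an element between $x$ and $y$. If $g$ is far, then $g(z)<l$ or $g(z)>r$, equality being impossible as in Step 2. In the first case, inserting an element below $x$ and $y$ shows that $g(x)<g'(y)$ for all $x,y$ and all near $g'$. The second case is dual.

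Let $Y_0=\Theta(X\sm q)\cup\Theta(X\sm p)\subseteq\Theta X$. It follows that the near elements of the two faces form an interval
$$A^-+p+A^++B^-+q+B^+$$
of $Y_0$, where $A^\pm$ belong only to $\Theta(X\sm q)$ and $B^\pm$ only to $\Theta(X\sm p)$. Let $Y$ be $Y_0$ with this interval rearranged as
$$A^-+B^-+p+q+A^++B^+.$$
Then $Y$ is an adjacent pair extending $X$. Moreover, $\Theta(X\sm q)$ is a suborder of $Y\sm q$, and $\Theta(X\sm p)$ is a suborder of $Y\sm p$.

\smallskip
\emph{Step 4: proof of {\rm(c)}.} We change $(a,b,s_k)$ into $(a,b,\iota)$ by five moves, each of which preserves its type.

(i) Write $\Gamma X=\Gamma_0+\gamma+\Gamma_1$, where $\gamma=(p,q)$. The tuple $ab$ does not use the label $\gamma$, and $s_k$ uses no other. Apply Lemma~\ref{slide}(1) to $s_k$ and $ab$, with
$$\Sigma\Delta=X[\Gamma_0+\Delta\times(\gamma+\Gamma_1)].$$
This makes $\gamma$ the greatest label. By $(**)$, the resulting tuple is similar to $(a,b,s_X)$ in $\Phi(\Xi Y_0)$.

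(ii) In the order $Y_0\cup GX$, move $A^+$ to its place in $Y\cup GX\subseteq\Xi Y$. By $(**)$, $A^+$ is an interval, and it is disjoint from the supports of $b$ and $s_X$. It crosses only $B^-$, $q$ and elements of $GX$, none of which lies in the support of $a$. So Lemma~\ref{slide}(2) applies. In the same way, move $B^-$ across $p$. We reach $(a,b,s_X)$ in $\Phi(\Xi Y)$.

(iii) Let $e$ be the inclusion of $\Phi(X^*)$. By naturality and (a), the morphism $s_Y$ carries $(a,b,e)$ in $\Phi(Y^*)$ to $(a,b,s_X)$ in $\Phi(\Xi Y)$. Since $s_Y$ is a restriction of $s_{Y'}$ for arbitrarily large $Y'$, it preserves types by Corollary~\ref{large}(2). So we may pass to $(a,b,e)$ in $\Phi(Y^*)$.

(iv) In $Y^*$, exchange $A^-$ with $B^-+q$, and then exchange $A^-+p+A^+$ with $B^+$. Both exchanges are allowed by Lemma~\ref{slide}(2). The near elements are now ordered as in $\Theta X^*$, while the far elements are still ordered as in $\Theta X$.

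(v) Put $\Sigma\Delta=\Theta(L+\Delta+q+p+R)$. Let $a_l$ be the copy of $a$ whose near indices are taken at $p$ and whose far indices are taken at $l\in\Delta$. Step 3 shows that this substitution preserves order. Define $b_m$ likewise, with near indices at $q$ and far indices at $m$. For $l<m$, the tuple $(a_l,b_m,e)$ is similar to the one reached in (iv). For $l>m$, it is similar to $(a,b,\iota)$ in $\Phi(\Theta X^*)$. Lemma~\ref{slide}(1), applied to $a_l$ and $(b_m,e)$, completes the proof.
\end{proof}

\begin{assume}
From now on, $E$ is nontrivial and symmetric. We apply Section~\ref{types} to this blueprint, adjusting $\theta$ and $\ell$ accordingly.
\end{assume}

\begin{coro}[Transport]\label{transport}
Let $\pi:X\to X'$ be a bijection between subsets of $\No$ that preserves order on $X_0\subseteq X$. There is an isomorphism $t:E(X)\to E(X')$ such that
\begin{enumerate}
\item $t$ maps $E(Y)$ onto $E(\pi Y)$ for every $Y\subseteq X$;
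\item $t$ agrees with $E(\pi|X_0)$ on $E(X_0)$;
\item $t\equiv\inc_X$.
\end{enumerate}
\end{coro}
\begin{proof}
Let $W$ be a well-ordering of $X\sm X_0$. For finite $u\subseteq X$, move the elements of $u\sm X_0$ to the right end, one at a time in the order $W$, by adjacent exchanges. Let $t_u$ be the composite of the corresponding symmetry isomorphisms.

Let $v\subseteq u$. An exchange of two elements of $v$ restricts on $E(v)$ to the same exchange, and any other exchange restricts to the identity. So $t_u$ restricts to $t_v$. In the colimit we obtain an isomorphism $E(X)\to E(X_0+W)$ that preserves supports and fixes $E(X_0)$. Do the same for $X'$, using $\pi X_0$ and $\pi W$, and compose. This gives (1) and (2).

For (3), first extend $\pi$ to a bijection between much larger sets. Restrict the resulting isomorphism, and use Corollary~\ref{large}(2).
\end{proof}

In particular, the isomorphism class of $E(X)$ depends only on $\kappa=|X|$. We denote this object by $S_\kappa$.

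\section{Extending Automorphisms}\label{extend}

An \emph{$n$-system} is a set $X\subseteq\No$ with subsets $X_1,\dots,X_n$. Its \emph{cells} are the $2^n$ sets obtained by specifying membership in each $X_i$. The \emph{outer cell} is $X\sm\bigcup_iX_i$. For nonempty $s\subseteq\{1,\dots,n\}$, put $X_s=\bigcap_{i\in s}X_i$.

A \emph{boundary automorphism} $f$ is a family of automorphisms $f_s$ of the $E(X_s)$ that commute with the inclusions. A \emph{boundary tuple} is a tuple $x$ each of whose members maps into a specified $E(X_i)$, so that $fx$ is defined. For $H\subseteq X$, let $\partial H$ be the boundary tuple $(\inc_{H\cap X_i})_{i\leq n}$.

Call $H$ \emph{invariant} if each $f_s$ restricts to an automorphism of $E(H\cap X_s)$. Unions of chains of invariant sets are invariant. Any $\chi$ elements lie in an invariant set of cardinality at most $\chi$: close under supports in $X_s$ of the morphisms $f_s^{\pm1}\inc_u$, for finite $u\subseteq X_s$.

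\begin{lemma}\label{moore}
If every cell of an $n$-system has cardinality at least $\ell(\chi)^{+n}$, then $x\equiv fx$ for every boundary automorphism $f$ and every boundary $\chi$-tuple $x$.
\end{lemma}
\begin{proof}
We prove by downward induction on $k\leq n$ that the conclusion holds if $f_1,\dots,f_k$ are identities and every cell has cardinality at least $\ell(\chi)^{+(n-k)}$. The case $k=n$ is trivial.

Let $k<n$, and put $j=k+1$ and $\xi=\ell(\chi)^{+(n-j)}$. Choose invariant sets $H\subseteq H'$ such that $x$ is a boundary tuple of the system induced on $H$, and both $H$ and $H'\sm H$ meet every cell in exactly $\xi$ elements. There is a bijection $\pi:H\to H'\cap X_j$ that fixes $H\cap X_j$ and preserves membership and nonmembership in $X_i$ for all $i\neq j$. Let $t$ be a transport along $\pi$ fixing $E(H\cap X_j)$, and put
$$d=t^{-1}f_jt.$$

This is an automorphism of $E(H)$, and it agrees with $f_j$ on $E(H\cap X_j)$. If $j\notin s$, then $t$ maps $E(H\cap X_s)$ onto $E(H'\cap X_s\cap X_j)$, which $f_j$ preserves. Hence $d$ preserves every $E(H\cap X_s)$, and it is the identity on $E(H\cap X_i)$ for $i\leq k$.

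Thus $d^{-1}f$ is a boundary automorphism of the system on $H$ whose first $j$ components are identities. By induction, $x\equiv d^{-1}fx$. By Corollary~\ref{large}(2), $d^{-1}fx\equiv fx$.
\end{proof}

\begin{lemma}\label{test}
For all $n$ and $\chi$ there is a cardinal $m=m_n(\chi)\geq\chi$ with the following property. Let $X$ be an $n$-system whose cells all have cardinality greater than $m$, and let $e,e'$ be $\chi$-tuples in $E(X)$. If $xe\equiv xe'$ for all boundary $m$-tuples $x$, then $xe\equiv xe'$ for all boundary tuples $x$.
\end{lemma}
\begin{proof}
A \emph{datum} is an $n$-system $J$ with $|J|\leq\chi$, together with two $\chi$-tuples $e,e'$ in $E(J)$. Up to order isomorphism, the data form a set. Say that a system $H$ extending $J$ \emph{separates} the datum if $(\partial H,e)\not\equiv(\partial H,e')$. Any system extending a separating one is separating. By Corollary~\ref{transport}, with $X_0=J$, whether $H$ separates depends only on the isomorphism type of the datum and the cardinalities of the cells of $H\sm J$.

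Choose $m\geq\chi$ so that every datum that can be separated at all is separated by a system of cardinality at most $m$. In the situation of the lemma, let $J\subseteq X$ support $ee'$, with $|J|\leq\chi$. Choose $H\subseteq X$ containing $J$ so that every cell of $H\sm J$ has cardinality $m$. By hypothesis $H$ does not separate the datum. So no system does, and in particular $X$ does not.
\end{proof}

Fix a cardinal $\mu_0>\theta$ of cofinality $\omega$ that is closed under $\ell$ and all the $m_n$. Note that it is a limit cardinal.

\begin{theo}\label{excellent}
Let $\kappa\geq\mu_0$. If every cell of an $n$-system $X$ has cardinality $\kappa$, then every boundary automorphism $f$ extends to an automorphism of $E(X)$.
\end{theo}
\begin{proof}
We argue by induction on $\kappa$, simultaneously for all $n$.

Let $\kappa=\mu_0$. Call a set \emph{small} if its cardinality is less than $\mu_0$, and call a tuple small if it is a $\chi$-tuple for some $\chi<\mu_0$. A pair $(b,b')$ of small tuples in $E(X)$ is \emph{compatible} if $(x,b)\equiv(fx,b')$ for every small boundary tuple $x$. The empty pair is compatible by Lemma~\ref{moore}.

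\smallskip
\emph{Claim.} If $(b,b')$ is compatible and $c$ is a small tuple in $E(X)$, then $(bc,b'c')$ is compatible for some $c'$ in $E(X)$.

\smallskip
Let $bc$ be a $\chi$-tuple, with $\chi<\mu_0$. Put $m=m_n(\chi)$ and $\xi=\ell(m)^{+(n+1)}<\mu_0$. Call $H\subseteq X$ \emph{adequate} if it is small and invariant, supports $bb'c$, and meets every cell in at least $\xi$ elements.

For adequate $H$ we have $(\partial H,b)\equiv(f\partial H,b')$. Lemma~\ref{auto} gives a small $H^+\supseteq H$ and an automorphism $g$ of $E(H^+)$ that agrees with $f$ on $\partial H$, sends $b$ to $b'$, and satisfies $g\,\inc_H\equiv\inc_H$. Conjugating by a transport fixing $E(H)$, we may assume that $H^+\sm H$ lies in the outer cell of $X$. Put $c_H=gc$. Then
\begin{equation}\label{one}
(\partial H,b,c)\equiv(f\partial H,b',c_H).
\end{equation}

Since $H^+\cap X_s=H\cap X_s$, the maps $f$ and $g$ together form a boundary automorphism of the $(n+1)$-system $(X;X_1,\dots,X_n,H^+)$. Its cells have cardinality at least $\xi$. By Lemma~\ref{moore},
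\begin{equation}\label{two}
(x,b,c)\equiv(fx,b',c_H)
\end{equation}
for every boundary $m$-tuple $x$ of the original system.

Fix an adequate $H_0$, and put $c'=c_{H_0}$. Let $H$ be any adequate set. By \eqref{two} and the invertibility of $f$, the tuples $b'c_H$ and $b'c'$ satisfy the hypothesis of Lemma~\ref{test}. So we may replace $c_H$ by $c'$ in \eqref{one}. Every small boundary tuple factors through $\partial H$ for some adequate $H$, and the claim follows.

\smallskip
The claim applies equally to $f^{-1}$. Since $\cf\mu_0=\omega$, we can go back and forth as in Lemma~\ref{auto}, along an increasing sequence of small sets $J_k$ with union $X$. We obtain an automorphism $g$ of $E(X)$ such that each pair $(\inc_{J_k},g\,\inc_{J_k})$ is compatible. Taking $x=\inc_{J_k\cap X_i}$ shows that $g$ agrees with $f_i$ on $E(J_k\cap X_i)$ for every $k$. Hence it does so on $E(X_i)$.

Now let $\kappa>\mu_0$. Write $X$ as the union of a continuous chain $(H_\alpha)_{\alpha<\kappa}$ of invariant sets such that both $H_\alpha$ and $H_{\alpha+1}\sm H_\alpha$ meet every cell in $\mu_0+|\alpha|$ elements. We construct a compatible chain of automorphisms $g_\alpha$ of the $E(H_\alpha)$, each extending $f$ on $\partial H_\alpha$. The case already treated gives $g_0$, and at limits we take colimits. Given $g_\alpha$, apply the induction hypothesis to the $(n+1)$-system
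$$(H_{\alpha+1};\ H_{\alpha+1}\cap X_1,\dots,H_{\alpha+1}\cap X_n,\ H_\alpha)$$
and the boundary automorphism formed by $f$ and $g_\alpha$. The colimit of the $g_\alpha$ is the required extension.
\end{proof}

\begin{coro}\label{generic}
Let $X_0\subseteq X$, with $|X_0|=|X\sm X_0|=\kappa\geq\mu_0$. Let $\sigma$ be an automorphism of $E(X)$ that is the identity on $E(X_0)$. Then for every $Z\subseteq\No$ disjoint from $X$,
$$(\inc_{X_0\cup Z},\inc_X)\equiv(\inc_{X_0\cup Z},\sigma).$$
\end{coro}
\begin{proof}
Let $\nu=\ell(\kappa+|Z|)$. Choose $Z'\supseteq Z$ and $W$, both of cardinality $\nu$, with $X$, $Z'$ and $W$ pairwise disjoint. Write $Z'$ and $W$ as unions of continuous chains $(Z_\beta)_{\beta<\nu}$ and $(W_\beta)_{\beta<\nu}$ that start from $\emptyset$ and grow by $\kappa+|\beta|$ elements at step $\beta$.

We extend $\sigma$ to compatible automorphisms $\sigma_\beta$ of $E(X\cup Z_\beta\cup W_\beta)$ that are the identity on $E(X_0\cup Z_\beta)$. At a successor step, apply Theorem~\ref{excellent} to the $2$-system on $X\cup Z_{\beta+1}\cup W_{\beta+1}$ with subsets $X\cup Z_\beta\cup W_\beta$ and $X_0\cup Z_{\beta+1}$, using $\sigma_\beta$ and the identity. The colimit is an automorphism of an object of size $\nu$, so Corollary~\ref{large}(2) applies.
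\end{proof}

\section{Amalgamation}\label{amalg}

Corollary~\ref{large} says that a morphism defined on $E(X)$ preserves the types of tuples much smaller than $X$. We now remove the restriction on size. Fix a cardinal $\mu>\mu_0$ closed under $\ell$.

\begin{theo}\label{elementary}
If $|X|=\kappa\geq\mu$, then $f\equiv\inc_X$ for every morphism $f:E(X)\to\monst$.
\end{theo}
\begin{proof}
We use induction on $\kappa$. Choose a continuous chain $(X_\alpha)_{\alpha\leq\kappa}$ with $X_\kappa=X$ and $|X_\alpha|=\mu_0+|\alpha|$. For $\alpha<\kappa$,
\begin{equation}\label{three}
f\,\inc_{X_\alpha}\equiv\inc_{X_\alpha}.
\end{equation}
This follows from Corollary~\ref{large}(2) if $|X_\alpha|<\mu$, and from the induction hypothesis otherwise.

Let $\nu=\ell(\kappa)$, and let $N=E(Y)$ contain the image of $f$, with $|Y|=\nu$. Choose $\Lambda\in\cc$ with $\Lambda\geq\ell(h(\nu))$. Place a copy of the ordinal $\Lambda$ in $\No$ above $X$, and let $Z$ be its initial segment of length $h(\nu)$.

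We construct a continuous chain $(\Phi_\alpha)_{\alpha\leq\kappa}$ of blueprints of size at most $\nu$, a morphism $N\to\Phi_0(\emptyset)$, and compatible natural transformations
$$f_\alpha:E(X_\alpha+-)\to\Phi_\alpha.$$
The component of $f_\alpha$ at $\emptyset$ will be the restriction of $f$, followed by $N\to\Phi_\alpha(\emptyset)$. Each $\Phi_\alpha$ is then nontrivial. So $\Phi_\alpha(\Lambda)\cong E(\Lambda)$, and we may regard $\Phi_\alpha(\Lambda)$ as a subobject of $\monst$.

By \eqref{three}, the restriction of $f$ to $E(X_0)$ extends to $E(X_0+Z)$. Extracting from this extension, with $N$ added at $\emptyset$, gives $\Phi_0$ and $f_0$. At limits we take colimits.

Suppose that $f_\alpha$ is given. Consider the morphisms
$$e:E(X_\alpha+Z)\to\Phi_\alpha(\Lambda),\qquad f':E(X_{\alpha+1})\xrightarrow{\,f\,}N\to\Phi_\alpha(\Lambda),$$
where $e$ is induced by $f_\alpha$. They agree on $E(X_\alpha)$. Since $e$ extends to $E(X_\alpha+\Lambda)$, Corollary~\ref{large}(2) gives $e\equiv\inc_{X_\alpha\cup Z}$. The same corollary applied to $N$, together with \eqref{three}, gives $f'\equiv\inc_{X_{\alpha+1}}$.

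Choose $c$ with $(e,f')\equiv(\inc_{X_\alpha\cup Z},c)$. Then $c\equiv\inc_{X_{\alpha+1}}$, and $c$ is the inclusion on $E(X_\alpha)$. By Lemma~\ref{auto}, $c$ extends to an automorphism of some $E(J)$, where $J\supseteq X_{\alpha+1}$ and $|J\sm X_\alpha|=|X_\alpha|$.

We now discard the elements of $J$ from $Z$. The set $Z'=Z\sm J$ still has cardinality $h(\nu)$. By Corollary~\ref{generic},
$$(\inc_{X_\alpha\cup Z'},\inc_{X_{\alpha+1}})\equiv(\inc_{X_\alpha\cup Z'},c)\equiv(e\,\inc_{X_\alpha\cup Z'},f').$$
So there is $g:E(X_{\alpha+1}+Z')\to\monst$ extending both $f'$ and the restriction of $e$. Apply Lemma~\ref{extract} over $Z'$, with $a_u$ consisting of the inclusion of $\Phi_\alpha(u)$ and the restriction of $g$ to $E(X_{\alpha+1}+u)$. This gives $\Phi_\alpha\to\Phi_{\alpha+1}$ and $f_{\alpha+1}$, and the required equations are inherited from $g$.

Finally, consider the composite $f'':E(X)\xrightarrow{f}N\to\Phi_\kappa(\Lambda)\leq\monst$. Corollary~\ref{large}(2), applied to $N$, gives $f''\equiv f$. Since $f_\kappa$ extends $f''$ to $E(X+\Lambda)$, the same corollary gives $f''\equiv\inc_X$.
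\end{proof}

\begin{coro}\label{homog}
\begin{enumerate}
\item If $X\subseteq Y$ and $\mu\leq|X|<|Y|$, then every morphism $f:E(X)\to E(Y)$ extends to an automorphism of $E(Y)$.
\item The full subcategory on the objects $S_\kappa$, $\kappa\geq\mu$, has the amalgamation property.
\end{enumerate}
\end{coro}
\begin{proof}
(1) Let $J\subseteq Y$ contain $X$ and support $f$, with $|J|=|X|$. By Theorem~\ref{elementary} and Lemma~\ref{auto}, $f$ extends to an automorphism of some $E(J')$, where $J'\supseteq J$ and $|J'|=|X|$. After a transport fixing $E(J)$, we may assume that $J'\subseteq Y$. Choose a continuous chain from $J'$ to $Y$ in which each step adds as many elements as are already present. Extend along it by Theorem~\ref{excellent}, with $n=1$.

(2) Given $f:E(X)\to E(Y)$ and $f':E(X)\to E(Y')$, we have $f\equiv f'$. So there is $g:E(Y)\to E(Y'')$, for some $Y''\supseteq Y'$, with $gf=f'$.
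\end{proof}

This proves Theorem~\ref{main}(2).

\section{Categoricity and Saturated Objects}\label{cat}

\begin{propo}\label{recognize}
Let $\nu>\mu$ be a limit cardinal, and let $N$ have size $\nu$. Suppose that, whenever $\mu\leq\chi<\nu$, every subobject of $N$ of size at most $\chi$ lies in a subobject isomorphic to some $S_\kappa$ with $\chi<\kappa<\nu$. Then $N\cong S_\nu$.
\end{propo}
\begin{proof}
Write $N$ as the colimit of a chain $(B_\alpha)_{\alpha<\cf\nu}$ of subobjects of size less than $\nu$. We construct a continuous chain of sets $X_\alpha$ with $\mu\leq|X_\alpha|<\nu$, and compatible morphisms $e_\alpha:E(X_\alpha)\to N$, such that $B_\alpha$ factors through $e_{\alpha+1}$.

The hypothesis provides $e_0$, and at limits we take colimits. Given $e_\alpha$, choose $R\leq N$ containing $B_\alpha$ and the image of $e_\alpha$, with $R\cong S_\kappa$ and $|X_\alpha|<\kappa<\nu$. Let $X_{\alpha+1}\supseteq X_\alpha$ have cardinality $\kappa$. By Corollary~\ref{homog}(1), $e_\alpha$ extends to an isomorphism $E(X_{\alpha+1})\to R$.

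Every $B_\alpha$ factors through the resulting morphism $E(\bigcup_\alpha X_\alpha)\to N$. So this morphism is invertible, and comparing sizes gives $|\bigcup_\alpha X_\alpha|=\nu$.
\end{proof}

\begin{theo}\label{club}
Let $\nu>\mu$. If $\nu$ is closed under $\ell$, or is a limit of regular cardinals in $\cc$, then $\ck$ is $\nu$-categorical.
\end{theo}
\begin{proof}
The object $S_\nu$ has size $\nu$. Let $N$ be any object of that size. If $\nu$ is closed under $\ell$, the hypothesis of Proposition~\ref{recognize} is given by Corollary~\ref{large}(1).

In the other case, let $A\leq N$ have size at most $\chi<\nu$, and choose a regular $\kappa\in\cc$ with $\chi<\kappa<\nu$. Starting from $A$, build a strictly increasing chain of length $\kappa$ of subobjects of $N$ of size at most $\kappa$. Its colimit has size at most $\kappa$ and is not $\kappa$-presentable. So it has size $\kappa$, and it is isomorphic to $S_\kappa$. Again Proposition~\ref{recognize} applies.
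\end{proof}

The cardinals closed under $\ell$ form a closed unbounded class, so the proof of Theorem~\ref{main} is complete. The second case of Theorem~\ref{club} also gives:

\begin{coro}
$\ck$ is categorical in all sufficiently large cardinals if and only if it is categorical in all sufficiently large successor cardinals.
\end{coro}

As usual, a single categoricity cardinal suffices if it lies above a threshold. In the next statement we drop the standing assumption that the spectrum is proper.

\begin{coro}
For each cardinal $\xi$ there are a cardinal $H$ and a closed unbounded class $\mathcal D$ with the following property. Let $\ck$ have directed colimits and only monomorphisms. Suppose that, for some regular $\theta\leq\xi$, it is $\theta$-accessible and a skeleton of its $\theta$-presentable objects has at most $\xi$ morphisms. If $\ck$ is categorical in some $\lambda\geq H$, then it is categorical in every member of $\mathcal D$.
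\end{coro}
\begin{proof}
A $\theta$-accessible category is determined up to equivalence by its $\theta$-presentable objects \cite[2.26]{AR}. So, up to equivalence, the categories in question form a set. Let $H$ lie above all of their spectra that are bounded. Let $\mathcal D$ be the intersection of the classes given by Theorem~\ref{club} for the others.
\end{proof}

Finally, we return to the hypotheses of \cite[\S\S6--7]{LR2}. The saturated objects obtained there have successor sizes subject to a sharp inequality. When the categoricity spectrum is proper, there is a saturated object in every large size.

\begin{coro}
Suppose that $\ck$ also has amalgamation and joint embedding, and let $\nu>\mu$. Then every morphism $A\to S_\nu$ extends along every morphism $A\to B$ between objects of size less than $\nu$.
\end{coro}
\begin{proof}
Write $S_\nu=E(Y)$. Choose $\kappa$ with $\mu\leq\kappa<\nu$ bounding the sizes of $A$ and $B$, and a support $X\subseteq Y$ of $A\to E(Y)$ with $|X|=\kappa$. Amalgamate $E(X)$ and $B$ over $A$ in an object $C$ of size at most $\kappa$.

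By joint embedding, $C$ lies in objects with arbitrarily many points, and hence of arbitrarily large size. By Corollary~\ref{large}(1), $C$ embeds in a value of $E$, hence in $S_\kappa$, and hence in $E(Y)$. By Corollary~\ref{homog}(1), we may compose with an automorphism so that $E(X)\to C\to E(Y)$ is the inclusion. Now restrict to $B$.
\end{proof}

\end{document}
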